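\documentclass[aps,prd,twocolumn,amsmath,amssymb,amsfonts]{revtex4}

\newcommand{\g}{g_{a\gamma}}
\newcommand{\gten}{g_{10}}
\newcommand{\Neff}{N_{\rm eff}}
\newcommand{\eV}{{\rm eV}}

\begin{document}

\title{Probing the axion-photon coupling with transition radiation:\\ a helioscope for eV masses without gas or scanning}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The planned buffer-gas scans of BabyIAXO and IAXO end at an axion mass of 0.25~eV. We show that a static stack of thin foils, placed at random positions in the evacuated magnet bore, extends the search to about 19~eV in a single run. Each foil converts axions by a form of transition radiation. We solve for the mean conversion probability exactly, including absorption and the finite foil thickness. With lithium foils the high-mass signal is 260--450 times that of the empty magnet. For the nominal IAXO parameters the projected reach is $\g\simeq0.9\times10^{-10}\,(m_a/\eV)~{\rm GeV}^{-1}$ between 0.6 and 19~eV, more than four times below the KSVZ line and also below the DFSZ line. Up to 0.6~eV the reach surpasses the strongest stellar bound. We also prove an upper bound showing that no arrangement of the same material, scanned or static, can raise the signal over the whole range by more than a factor of about 3.4.
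\end{abstract}

\maketitle

\section{Introduction}

Axions and axion-like particles (ALPs) interact with photons through
\begin{equation}
\mathcal L=\g\,a\,{\bf E}\cdot{\bf B}.
\end{equation}
We write $\gten=\g/(10^{-10}~{\rm GeV}^{-1})$. The two benchmark QCD axion models lie on the lines
\begin{equation}\label{Eq:lines}
\gten\simeq3.9\,\frac{m_a}{\eV}\ \ {\rm (KSVZ)},\qquad
\gten\simeq1.5\,\frac{m_a}{\eV}\ \ {\rm (DFSZ)},
\end{equation}
while for an ALP the mass and the coupling are independent~\cite{Cortona}.

In their 2013 Snowmass paper, Carosi {\it et al.}~\cite{Carosi} summarized the stellar bound $\gten<0.8$~\cite{Friedland} and the prospect that the IAXO helioscope would reach masses of about 0.25~eV. They identified the mass dependence of the conversion probability as a central difficulty, and pointed out that at larger masses the stellar bounds have no laboratory counterpart.

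The bounds have since improved. Globular clusters give $\gten<0.66$~\cite{Ayala} and, with more dependence on stellar modeling, $\gten<0.47$~\cite{Dolan}. CAST obtains $\gten<0.58$ below 0.02~eV~\cite{CAST24}. Its gas scan reached 1.17~eV with $\gten\lesssim3.3$~\cite{CAST14}. Above that mass, Bragg conversion in germanium gives $\gten<14.5$~\cite{Majorana}.

The mass range of the planned helioscopes has not changed. They restore coherence with a buffer gas~\cite{vanBibber}, one narrow mass interval at a time. The scans end at 0.25~eV, where helium at room temperature reaches a pressure of 1~bar. IAXO aims at the DFSZ line and BabyIAXO at the KSVZ line~\cite{Armengaud,Abeln}, the latter with at least 73 density settings~\cite{Cicoli}.

Two alternatives have been studied. A periodic magnetic field~\cite{Sikivie,Seong} improves the vacuum reach by a factor of about 3 around one mass, which lies below 0.1~eV for the 2.4~m period of Ref.~\cite{Seong}. A dedicated time projection chamber in a 5~T magnet could probe the KSVZ line above 0.1~eV, using a sequence of gas fillings with photon masses up to about 4~eV~\cite{Galan}.

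Here we propose to leave the bore evacuated and to insert several hundred thin foils at irregular positions. We call this stack the \emph{radiator}. It responds to all masses up to about 19~eV at once and needs no change to the magnet or the optics.

The closest earlier work is that of Jaeckel and Ringwald~\cite{JR}, who proposed equally spaced phase-shift plates for laser experiments, tuned to one mass at a time. Emission from interfaces in a magnetic field is also the basis of dielectric haloscopes~\cite{Millar}, and density fluctuations are known to assist conversion in the interstellar medium~\cite{Carlson}. Irregular radiators and lithium foils are standard in transition radiation detectors for charged particles~\cite{Garibian,Dolgoshein}. To our knowledge, the use of a disordered x-ray radiator in a helioscope is new, as are the results in Eqs.~(\ref{Eq:exact}), (\ref{Eq:main}) and (\ref{Eq:upper}).

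In section~\ref{sec:radiator} we derive the conversion probability and an upper bound valid for any radiator. In section~\ref{sec:prospects} we apply them to IAXO and BabyIAXO. All the sensitivities are projections. No data or simulations are used.

\section{Helioscopes with a foil radiator}
\label{sec:radiator}

Consider an axion of energy $E\gg m_a$ moving along $z$ in a uniform transverse field $B$. Let $\psi(z)$ be the photon amplitude relative to the axion wave. To first order in $\g$ it obeys~\cite{RS,vanBibber}
\begin{equation}\label{Eq:eom}
\psi'=i\,[q-\kappa(z)]\,\psi+ih,\qquad \psi(0)=0,
\end{equation}
where
\begin{equation}
h=\frac{\g B}{2},\qquad q=\frac{m_a^2}{2E}.
\end{equation}
In vacuum $\kappa=0$. In a material with plasma frequency $\omega_p$ and attenuation coefficient $\Gamma$,
\begin{equation}
\kappa=k-\frac{i\Gamma}{2},\qquad k=\frac{\omega_p^2}{2E}.
\end{equation}
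Reflections are negligible at x-ray energies. The probability that a photon leaves the magnet is $P=|\psi(L)|^2$. For constant $\kappa$ this is the usual buffer-gas formula.

In vacuum the solution is a constant $-h/q$, which travels with the axion, plus a free photon wave. A uniform field creates free photons only at its two ends. For $qL\gg1$ the probability, averaged over the oscillations, is therefore
\begin{equation}\label{Eq:vac}
P_{\rm vac}=2h^2/q^2 .
\end{equation}
This assumes sharp ends, and smooth fringe fields reduce it. The purpose of the radiator is to supply hundreds of sharp features inside the field.

\subsection{A single foil}

A foil of thickness $t$ has phase shift $\theta=kt$ and optical depth $\tau=\Gamma t$. Integrating Eq.~(\ref{Eq:eom}) across it gives
\begin{equation}\label{Eq:map}
\psi\to\rho\,\psi+\sigma,\qquad
\rho=e^{-\tau/2-i\phi},\qquad
\sigma=\frac{h(\rho-1)}{q-\kappa},
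\end{equation}
with $\phi=\theta-qt$. The free wave $\chi=\psi+h/q$ changes as $\chi\to\rho\chi+\kappa\sigma/q$. The foil thus emits a photon amplitude $\kappa\sigma/q$. This is the analogue of transition radiation.

The emission can be bounded from below over a wide range of masses. We have
\begin{equation}
\frac{|\kappa\sigma|^2}{h^2}=|\kappa t|^2e^{-\tau/2}\,
\frac{4\sinh^2(\tau/4)+4\sin^2(\phi/2)}{\tau^2/4+\phi^2}.
\end{equation}
Since $4\sinh^2(\tau/4)\ge\tau^2/4$, the fraction is at least $4\sin^2(\phi/2)/\phi^2$. This function is even and decreases on $0\le\phi\le2\pi$. For $0\le q\le2k$ we have $|\phi|\le\theta$, and $|\kappa t|\ge\theta$ always. Hence
\begin{equation}\label{Eq:single}
|\kappa\sigma|^2\ge4h^2e^{-\tau/2}\sin^2\frac{\theta}{2}
\end{equation}
whenever
\begin{equation}\label{Eq:range}
\theta\le2\pi,\qquad m_a\le\sqrt2\,\omega_p .
\end{equation}

One foil with $\theta\sim2$ therefore emits more than both ends of the magnet together. It does so up to a mass set by the density of a solid. For lithium, $\sqrt2\,\omega_p=19.6$~eV, and such a foil absorbs only about 0.1--0.3\% of the x rays near 5~keV.

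\subsection{A disordered stack}

In a periodic stack the foils interfere constructively at some masses and destructively at others. Random positions remove these gaps. We place the foils according to a Poisson process with $\nu$ foils per unit length of vacuum, so that their mean number is $N=\nu L$. From here on $z$ and $L$ count only the vacuum path. In our examples the foils add less than 0.2\% to the length.

Let $p=\langle\psi\rangle$ and $v=\langle|\psi|^2\rangle-|p|^2$, where the brackets denote the average over foil positions. In a step $dz$ the amplitude follows Eq.~(\ref{Eq:eom}) with $\kappa=0$. With probability $\nu\,dz$, independently of the past, it also undergoes the jump (\ref{Eq:map}). Defining $J=(\rho-1)p+\sigma$, we find
\begin{align}
p'&=iqp+ih+\nu J, \label{Eq:p}\\
\langle|\psi|^2\rangle'&=2\,{\rm Re}(ih\,p^*)\nonumber\\
&\quad+\nu\left[|\rho|^2v+|p+J|^2-v-|p|^2\right].\label{Eq:w}
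\end{align}
Equation~(\ref{Eq:p}) gives $(|p|^2)'=2\,{\rm Re}(ih\,p^*+\nu Jp^*)$. Subtracting this from Eq.~(\ref{Eq:w}) leaves
\begin{equation}\label{Eq:v}
v'=-\gamma v+\nu|J|^2,\qquad \gamma=\nu(1-e^{-\tau}).
\end{equation}
Next, multiply Eq.~(\ref{Eq:p}) by $\rho-1$ and use $h(\rho-1)=(q-\kappa)\sigma$. The result is
\begin{equation}\label{Eq:J}
J'=-\lambda J-i\kappa\sigma,\qquad \lambda=\nu(1-\rho)-iq .
\end{equation}
With $J(0)=\sigma$, the solution is
\begin{equation}
J=-\frac{i\kappa\sigma}{\lambda}\left(1-c\,e^{-\lambda z}\right),\qquad c=1-\frac{i\lambda}{\kappa}.
\end{equation}
Integrating Eq.~(\ref{Eq:v}) from $v(0)=0$ gives the mean conversion probability,
\begin{align}\label{Eq:exact}
\langle P\rangle&=|p(L)|^2\nonumber\\
&\quad+\frac{\nu|\kappa\sigma|^2}{|\lambda|^2}\int_0^L\!dz\,e^{-\gamma(L-z)}\left|1-c\,e^{-\lambda z}\right|^2 ,
\end{align}
where $p(L)=(ih+\nu\sigma)(1-e^{-\lambda L})/\lambda$. No approximation has been made beyond Eq.~(\ref{Eq:eom}). As a check, let $t\to0$ at fixed $\nu t$. The second term then vanishes, and the first becomes the buffer-gas formula for the mean density.

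To obtain a simple lower bound, we drop $|p(L)|^2$ and use
\begin{gather}
|1-c\,e^{-\lambda z}|^2\ge1-2\,{\rm Re}(c\,e^{-\lambda z}),\\
\left|\int_0^L\!dz\,e^{-\gamma(L-z)-\lambda z}\right|\le\frac{2}{|\lambda-\gamma|}.
\end{gather}
Together with Eq.~(\ref{Eq:single}) this gives our main result. Throughout the range (\ref{Eq:range}),
\begin{equation}\label{Eq:main}
\boxed{\;\langle P\rangle\ge(1-\eta)\,\frac{h^2\,G}{|\lambda|^2},\quad
G=4\Neff\,e^{-\tau/2}\sin^2\frac{\theta}{2}\;}
\end{equation}
with
\begin{equation}\label{Eq:Neff}
\Neff=\frac{1-e^{-\gamma L}}{1-e^{-\tau}},\qquad
\eta=\frac{4\nu|c|}{\Neff|\lambda-\gamma|}.
\end{equation}
Here $\Neff$ is the effective number of foils whose photons escape. In the range (\ref{Eq:range}) we have $|c|\le1+2\nu/|\kappa|$, and $\eta$ is of order $1/\Neff$.

The mass dependence is contained in
\begin{equation}\label{Eq:lambda}
|\lambda|^2=q^2-2q\nu e^{-\tau/2}\sin\phi+\nu^2|1-\rho|^2 .
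\end{equation}
The probability is flat for $q\ll\nu$. For $\theta<\pi$ it has a broad maximum near $q=\nu\sin\theta$. For $q\gg\nu$ it has the form of Eq.~(\ref{Eq:vac}), with the factor 2 replaced by $G$.

It is useful to know where this last regime begins. Suppose that $\theta<\pi$ and
\begin{equation}\label{Eq:threshold}
q\ge\nu\tan(\theta/2).
\end{equation}
If $q<k$, then $0<\phi\le\theta$, so that $q\sin\phi\ge2\nu\sin^2(\phi/2)$. Equation~(\ref{Eq:lambda}) then gives $|\lambda|^2\le q^2+\nu^2\tau^2/4$. If $q\ge k$, then $|\lambda|\le q+2\nu\le q(1+2\nu t/\theta)$. In both cases $q^2/|\lambda|^2>0.99$ for the radiators considered below.

The solar flux scales as $\g^2$, so in this regime the event rate scales as $G\g^4/m_a^4$. The sensitivity curve therefore runs parallel to the QCD lines (\ref{Eq:lines}). If it lies below one of them at one mass in this regime, it does so at all such masses.

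\subsection{Limits on any radiator}
\label{sec:limit}

One may ask whether a periodic stack, a graded stack or a scan over many settings would do much better. Let the material be distributed arbitrarily, with $\kappa(z)=f(z)\kappa$ and $0\le f\le1$, where $f$ is the density relative to the solid. The solution of Eq.~(\ref{Eq:eom}) is
\begin{equation}
\psi(L)=ih\int_0^L\!dz\,e^{iq(L-z)}u(z),\qquad u=e^{-i\kappa\int_z^Lf}.
\end{equation}
Integration by parts gives
\begin{equation}\label{Eq:parts}
\frac{q\,\psi(L)}{h}=e^{iqL}u(0)-1+\int_0^L\!dz\,e^{iq(L-z)}u'(z).
\end{equation}
The first two terms together have modulus at most 2. By Parseval's theorem, the squared modulus of the third term, integrated over all $q$, is
\begin{equation}
2\pi|\kappa|^2\!\int_0^L\!f^2|u|^2dz\le2\pi|\kappa|^2\!\int_0^L\!f|u|^2dz\le\frac{2\pi|\kappa|^2}{\Gamma}.
\end{equation}
The last step uses $(|u|^2)'=\Gamma f|u|^2$ and $|u(L)|=1$. The triangle inequality on any interval of width $\Delta q$ then yields
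\begin{equation}\label{Eq:upper}
\frac{1}{\Delta q}\int\!dq\,\frac{q^2P}{h^2}\le G_{\max}\equiv
\left(2+\sqrt{\frac{2\pi|\kappa|^2}{\Gamma\,\Delta q}}\right)^{2}.
\end{equation}
The argument is related to the sum rules for dark matter haloscopes~\cite{Millar,Lasenby}. Here the limiting quantity is the phase shift per absorption length, $k/\Gamma$.

An average over $q$ at fixed $E$ is an average over $m_a^2$. The bound can therefore be integrated over the solar spectrum. It is linear in $P$, so it also holds when the exposure is shared among any number of settings. Finally, the value at the least favorable mass cannot exceed the average.

For a mass interval that fills most of the range (\ref{Eq:range}), $\Delta q\simeq2k$. For $k\gg\Gamma$ we then have $G_{\max}\simeq\pi k/\Gamma$. A disordered stack with $N\tau\gg1$ and $\tau\ll1$ has
\begin{equation}
G\simeq\frac{4\sin^2(\theta/2)}{\theta}\,\frac{k}{\Gamma},
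\end{equation}
which reaches $1.45\,k/\Gamma$ at $\theta=2.33$. At its design energy the disordered stack thus comes within a factor 2.2 of the bound in signal, or 1.2 in coupling.

\section{Prospects for solar axion searches}
\label{sec:prospects}

The expected number of signal events is
\begin{equation}\label{Eq:counts}
N_\gamma=\epsilon AT\int\!dE\,\frac{d\Phi}{dE}\,\langle P\rangle ,
\end{equation}
where $A$ is the aperture, $\epsilon$ the efficiency of optics and detector, and $T$ the time spent tracking the Sun. We include only the Primakoff flux, for which we use the fit~\cite{Ahyoune}
\begin{equation}
\frac{d\Phi}{dE}=\frac{5.84\times10^{10}\,\gten^2}{{\rm cm^2\,s\,keV}}\,E^{2.51}e^{-0.85E},
\end{equation}
with $E$ in keV. We count events between 3 and 8~keV.

Our benchmark foils are made of lithium, with density 0.534~g/cm$^3$, $\omega_p=13.84$~eV and $t=20~\mu$m. Their phase shift is $\theta=9.71~{\rm keV}/E$. We consider two radiators:
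\begin{center}
A: $N=500$,\qquad B: $N=1600$.
\end{center}
The inputs are listed in Table~\ref{Tab:inputs}. We use total attenuation coefficients~\cite{NIST}, so scattered photons are counted as lost.

\begin{table}[tb]
\caption{Inputs for 20~$\mu$m lithium foils. The mass attenuation coefficient $\mu$ is in cm$^2$/g. The weight $w$ is $E^{4.51}e^{-0.85E}$ times the trapezoidal weight of the node. The last column is Eq.~(\ref{Eq:upper}) with $\Delta q=2k$.}
\label{Tab:inputs}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$E$/keV & $\mu$ & $w$ & $\theta$ & $10^3\tau$ & $G_{\rm A}$ & $G_{\rm B}$ & $G_{\max}$\\
\hline
3 & 7.55 & 5.54 & 3.237 & 8.06 & 486 & 495 & 1410\\
4 & 3.11 & 17.33 & 2.428 & 3.33 & 856 & 1051 & 2490\\
5 & 1.62 & 20.26 & 1.942 & 1.73 & 912 & 1478 & 3770\\
6 & 0.988 & 29.56 & 1.619 & 1.055 & 814 & 1619 & 5100\\
8 & 0.505 & 13.17 & 1.214 & 0.540 & 570 & 1394 & 7400
\end{tabular}
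\end{ruledtabular}
\end{table}

The correction $\eta$ is small at all masses. For $q\le4\nu$ we have $\phi\simeq\theta$ and $|\lambda-\gamma|\ge{\rm Re}\,\lambda-\gamma\simeq\nu(1-\cos\theta)$, so that $\eta\lesssim8/G$. For $q>4\nu$ we have $|\lambda-\gamma|\ge q-\nu>3\nu$, and $\Neff>120$. In both cases $\eta<0.02$.

\subsection{The International Axion Observatory: IAXO}

We take the nominal parameters of Ref.~\cite{Abeln}: $B=2.5$~T, $L=20$~m, $A=2.3$~m$^2$ and $\epsilon=0.56$. A three-year run at 50\% tracking efficiency gives $T=4.73\times10^7$~s.

The background is $10^{-8}$~keV$^{-1}$cm$^{-2}$s$^{-1}$ on 1.2~cm$^2$, which amounts to 2.84 events in our window. The median observation is then 3 events. The 95\% limit follows from requiring that the Poisson probability of at most 3 events be 0.05 times its background-only value. This gives $N_\gamma=5.5$.

As a check of the normalization, we apply this threshold to the empty magnet at $m_a\to0$, using the full spectrum. We find $\g=4.5\times10^{-12}$~GeV$^{-1}$, close to the published value of about $4.3\times10^{-12}$~GeV$^{-1}$~\cite{Armengaud}.

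We now insert Eq.~(\ref{Eq:main}) into Eq.~(\ref{Eq:counts}), with $1~{\rm T}=195.35~\eV^2$, and use the trapezoidal rule on the nodes of Table~\ref{Tab:inputs}. Up to the factor $1-\eta$,
\begin{equation}\label{Eq:sum}
N_\gamma=8.49\times10^{-5}\,\gten^4\left(\frac{\eV}{m_a}\right)^{4}\sum_iw_iG_iR_i ,
\end{equation}
where $R=q^2/|\lambda|^2$. For $m_a\le1$~eV it is sufficient to use
\begin{equation}
R\simeq\frac{y^2}{y^2-2y\sin\theta+4\sin^2(\theta/2)},\qquad y=\frac{q}{\nu}.
\end{equation}
Numerically, $y=101.4\,m_a^2/E$ for radiator A and $y=31.67\,m_a^2/E$ for radiator B, with $m_a$ in eV and $E$ in keV. The results are given in Table~\ref{Tab:reach}.

\begin{table}[tb]
\caption{Projected 95\% reach of IAXO in three years. The column ``empty'' uses Eq.~(\ref{Eq:vac}) and the full solar spectrum. The last row is an upper envelope, with $m_a$ in eV. The strongest stellar bound is $\gten<0.47$~\cite{Dolan}, and the planned gas scan ends at 0.25~eV.}
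\label{Tab:reach}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
 & \multicolumn{2}{c}{$N_\gamma/\gten^4$} & \multicolumn{4}{c}{$\gten$}\\
$m_a$/eV & A & B & A & B & empty & DFSZ\\
\hline
$\to0$ & 889 & 144 & 0.28 & 0.44 & & \\
0.25 & 1320 & 185 & 0.25 & 0.42 & 1.0 & 0.38\\
0.3 & 1050 & 202 & 0.27 & 0.41 & 1.2 & 0.45\\
0.4 & 362 & 235 & 0.35 & 0.39 & 1.6 & 0.60\\
0.5 & 130 & 219 & 0.45 & 0.40 & 2.0 & 0.75\\
0.6 & 57 & 138 & 0.56 & 0.45 & 2.4 & 0.90\\
1.0 & 6.3 & 13.6 & 0.97 & 0.80 & 4.0 & 1.5\\
\hline
0.6--19 & & & $1.0\,m_a$ & $0.87\,m_a$ & $4.0\,m_a$ & $1.5\,m_a$
\end{tabular}
\end{ruledtabular}
\end{table}

Setting $R_i=1$ gives $N_\gamma=K\gten^4(\eV/m_a)^4$, with
\begin{equation}\label{Eq:K}
K_{\rm A}=5.7,\qquad K_{\rm B}=9.9 .
\end{equation}
The empty magnet has $K=0.022$, even when the full spectrum is counted. The radiators increase the signal by factors of 260 and 450.

These values apply over the whole range from 0.6 to 19~eV. For $m_a\ge0.6$~eV, the nodes at 4~keV and above satisfy Eq.~(\ref{Eq:threshold}). The 3~keV node carries at most 4\% of the sum and has $R>0.75$. Including $\eta$, the signal never falls more than 4\% below Eq.~(\ref{Eq:K}). Radiator B therefore reaches
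\begin{equation}\label{Eq:reach}
\g\simeq0.87\times10^{-10}\,\frac{m_a}{\eV}~{\rm GeV}^{-1}
\end{equation}
or better throughout this range.

The last column of Table~\ref{Tab:inputs} gives $K_{\max}=32$. By section~\ref{sec:limit}, no arrangement of lithium, scanned or static, has a larger $K$ at all masses in this range. The guaranteed signal of radiator B is within a factor 3.4 of this bound. At equal event numbers, that is a factor 1.35 in coupling.

Lithium is not essential. Consider 300 polypropylene foils of thickness 12~$\mu$m, with density 0.90~g/cm$^3$ and $\omega_p=20.6$~eV. At the five nodes, $\mu=77.4$, 32.4, 16.4, 9.4 and 4.0~cm$^2$/g, which gives $G=33$, 114, 208, 291 and 354. The result is $K=1.7$, or $\gten\simeq1.35\,m_a/\eV$ at high mass. This is still slightly below the DFSZ line.

\subsection{BabyIAXO and IAXO+}

BabyIAXO has $B=2$~T, $L=10$~m, $A=0.77$~m$^2$ and $\epsilon=0.245$, and its runs last 1.5 years~\cite{Abeln}. The product $B^2\epsilon AT$ is 0.047 times that of IAXO. The background is 7.1 events, and the threshold is $N_\gamma\simeq7.1$. These inputs reproduce the published vacuum reach of $1.5\times10^{-11}$~GeV$^{-1}$.

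With the 500 foils of radiator A we find $K=0.27$, so that
\begin{equation}
\gten\simeq2.3\,m_a/\eV
\end{equation}
at high mass. At 0.25~eV, Eq.~(\ref{Eq:sum}) with $\nu$ doubled and the exposure rescaled gives $\gten=0.84$. One run thus covers the KSVZ line from the end of the gas scan up to 19~eV. Above 0.5~eV a KSVZ axion gives at least 3.3 events per month on a background of 0.4, so about one month suffices for that range.

The upgraded IAXO+ scenario~\cite{Abeln} has 5.5 times the value of $B^2\epsilon AT$ and a threshold of 3.0 events. With the same 20~m radiators, the couplings in Table~\ref{Tab:reach} are multiplied by 0.56. Radiator B then reaches $\gten=0.45$ at 1~eV.

\subsection{Experimental considerations}

Equations~(\ref{Eq:exact}) and (\ref{Eq:main}) describe the average over foil positions. An experiment approaches this average by using independent positions in different bores, sectors or running periods. Once the positions have been surveyed, Eqs.~(\ref{Eq:eom}) and (\ref{Eq:map}) give the response of the actual stack.

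We have not proved a bound on the scatter between stacks. As an estimate, the accumulated phase varies by at least about $\theta\sqrt N\sim30$ radians along a stack and scales as $1/E$. The solar spectrum should then sample ten or more independent interference patterns per bore. For eight bores this suggests a scatter of about 10\% in $N_\gamma$, or 3\% in $\g$.

We have used the constant efficiencies of Ref.~\cite{Abeln}. These may be optimistic at the upper end of our window, because the radiator signal is harder than the solar spectrum. Discarding all photons above 6~keV weakens the high-mass reach by 11\% for radiator A and 15\% for radiator B. Impurities that double the attenuation weaken it by at most 19\%, since $\Neff$ falls by at most a factor of two.

Field uniformity should not be critical. The function $J$ relaxes over a length $1/|\lambda|$ of a few centimeters. If the field varies slowly on this scale, Eq.~(\ref{Eq:v}) replaces $B^2$ by the average of $B_\perp^2$ with weight $e^{-\gamma(L-z)}$.

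Three practical questions remain open: the mechanical support of the foils, the background they produce, and small-angle scattering from their microstructure. The last must remain below the angular size of the solar core, about 1~mrad.

\section{Discussion and Conclusion}

A static, disordered foil stack turns a helioscope into a broadband detector of axions with masses up to the plasma frequency of a solid and somewhat beyond. The mean conversion probability is given exactly by Eq.~(\ref{Eq:exact}), and Eq.~(\ref{Eq:upper}) shows that the design is close to the best possible for a given material.

Table~\ref{Tab:reach} summarizes the gain for IAXO. Its coverage of the DFSZ line, which ends at 0.25~eV in Refs.~\cite{Armengaud,Abeln}, extends to 19~eV. At 0.25~eV, radiator A reaches $\gten=0.25$, compared with 0.38 for the planned gas scan. At 1.2~eV the reach is more than ten times below the crystal limit~\cite{Majorana}. It is also more than four times below the KSVZ line, which is the target quoted in Ref.~\cite{Galan}.

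The physical meaning of this reach depends on the mass. Between 0.25 and 0.6~eV, or up to 1~eV for IAXO+, it lies below the strongest stellar bound and beyond the end of the planned scans. This is unexplored ALP parameter space. At higher masses the globular cluster bounds remain stronger, and they already disfavor the benchmark QCD models. There the radiator provides a direct test that does not depend on the modeling of helium-burning stars.

Above about 5~eV, Eq.~(\ref{Eq:reach}) exceeds the bound $\gten<4.1$ from the Sun itself~\cite{Vinyoles}. In that region it should be read as a sensitivity for the standard solar flux, as is customary for crystal experiments. Larger crystal and xenon detectors, whose reach does not depend on the mass, may also overtake it there.

The radiator does not replace the vacuum and gas phases, which are more sensitive at low masses. Helium also absorbs less than lithium, so a dense or cryogenic gas could do better in a limited interval. However, the width of each gas setting is $\Delta m_a^2\simeq4\pi E/L$, and reaching 1~eV in IAXO would take about 15~bar at room temperature and some two thousand settings. The radiator covers that interval, and more than a decade in mass beyond it, with one setting in vacuum.

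\begin{thebibliography}{99}

\bibitem{Cortona} G.~Grilli di Cortona, E.~Hardy, J.~Pardo Vega and G.~Villadoro, JHEP {\bf 01}, 034 (2016).

\bibitem{Carosi} G.~Carosi, A.~Friedland, M.~Giannotti, M.~J.~Pivovaroff, J.~Ruz and J.~K.~Vogel, arXiv:1309.7035.

\bibitem{Friedland} A.~Friedland, M.~Giannotti and M.~Wise, Phys. Rev. Lett. {\bf 110}, 061101 (2013).

\bibitem{Ayala} A.~Ayala, I.~Dom\'inguez, M.~Giannotti, A.~Mirizzi and O.~Straniero, Phys. Rev. Lett. {\bf 113}, 191302 (2014).

\bibitem{Dolan} M.~J.~Dolan, F.~J.~Hiskens and R.~R.~Volkas, JCAP {\bf 10}, 096 (2022).

\bibitem{CAST24} K.~Altenm\"uller {\it et al.} (CAST), Phys. Rev. Lett. {\bf 133}, 221005 (2024).

\bibitem{CAST14} M.~Arik {\it et al.} (CAST), Phys. Rev. Lett. {\bf 112}, 091302 (2014).

\bibitem{Majorana} I.~J.~Arnquist {\it et al.} (Majorana), Phys. Rev. Lett. {\bf 129}, 081803 (2022).

\bibitem{vanBibber} K.~van Bibber, P.~M.~McIntyre, D.~E.~Morris and G.~G.~Raffelt, Phys. Rev. D {\bf 39}, 2089 (1989).

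\bibitem{Armengaud} E.~Armengaud {\it et al.} (IAXO), JCAP {\bf 06}, 047 (2019).

\bibitem{Abeln} A.~Abeln {\it et al.} (IAXO), JHEP {\bf 05}, 137 (2021), arXiv:2010.12076, Sec.~2 and Table~1.

\bibitem{Cicoli} M.~Cicoli {\it et al.}, arXiv:2603.18167, Sec.~6.2.

\bibitem{Sikivie} P.~Sikivie, Phys. Rev. Lett. {\bf 51}, 1415 (1983).

\bibitem{Seong} H.~Seong, C.~Sun and S.~Yun, arXiv:2408.11103.

\bibitem{Galan} J.~Gal\'an {\it et al.}, arXiv:1508.03006.

\bibitem{JR} J.~Jaeckel and A.~Ringwald, Phys. Lett. B {\bf 653}, 167 (2007), arXiv:0706.0693.

\bibitem{Millar} A.~J.~Millar, G.~G.~Raffelt, J.~Redondo and F.~D.~Steffen, JCAP {\bf 01}, 061 (2017).

\bibitem{Carlson} E.~D.~Carlson and W.~D.~Garretson, Phys. Lett. B {\bf 336}, 431 (1994).

\bibitem{Garibian} G.~M.~Garibian, L.~A.~Gevorgian and C.~Yang, Nucl. Instrum. Meth. {\bf 125}, 133 (1975).

\bibitem{Dolgoshein} B.~Dolgoshein, Nucl. Instrum. Meth. A {\bf 326}, 434 (1993).

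\bibitem{RS} G.~Raffelt and L.~Stodolsky, Phys. Rev. D {\bf 37}, 1237 (1988).

\bibitem{Lasenby} R.~Lasenby, Phys. Rev. D {\bf 103}, 075007 (2021), arXiv:1912.11467.

\bibitem{Ahyoune} S.~Ahyoune {\it et al.} (IAXO), arXiv:2411.13915, Eq.~(3.2).

\bibitem{NIST} J.~H.~Hubbell and S.~M.~Seltzer, NISTIR 5632 (1995).

\bibitem{Vinyoles} N.~Vinyoles, A.~Serenelli, F.~L.~Villante, S.~Basu, J.~Redondo and J.~Isern, JCAP {\bf 10}, 015 (2015).

\end{thebibliography}

\end{document}
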